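\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Js}{J_{\rm s}}
\newcommand{\Jm}{J_{\rm m}}
\newcommand{\Ds}{\Delta_{\rm s}}
\newcommand{\Dc}{\Delta_{\rm c}}
\newcommand{\TT}{\mathsf T}

\begin{document}
\title{Infinitely many topologies in the phase diagram of the semi--infinite Blume--Capel model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Blume--Capel model on a semi--infinite simple cubic lattice with a (100) surface is analysed rigorously at low temperature. Approximate theories have sorted its phase diagrams, at fixed bulk/surface coupling ratios, into six main topologies. We prove that there are infinitely many. For every $k$ there is an open set of ratios for which the region with ordered surface and disordered bulk that adjoins $T=0$ contains exactly $k$ phases. For generic ratios we also determine the surface transition lines that start from $T=0$: there are none, one or infinitely many, with explicit thresholds between these cases and explicit asymptotic positions. Finally, surface order is shown to be reentrant for an open set of ratios.
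\end{abstract}

\noindent PACS numbers: 05.50.+q\\
Keywords: Blume--Capel model, surface phase transitions, layering

\section{Introduction}

The Blume--Capel (BC) model \cite{blume,capel} is the spin--1 Ising ferromagnet in a crystal field. Its bulk transition is first order at low temperature and continuous at sufficiently negative crystal field, and both facts have been proved \cite{brsl,fv,gkp}.

On a half--space with modified surface couplings, the phase diagram depends on two ratios, $R$ for the exchange and $D$ for the crystal field. Benyoussef, Boccara and Saber \cite{bbs} found four topologies in mean field theory. Buzano and Pelizzola \cite{bp95} raised the number to six with the cluster variation method, treating the fifth layer as bulk. Their two additional cases contain a first order surface transition above an ordered bulk. A first order surface transition above a disordered bulk was excluded by a renormalization group calculation \cite{bbe}, but is supported by a formal low temperature series \cite{bp93b}. Reentrance was reported in \cite{bp93a} and was not found in the more accurate calculation \cite{bp95}. We know of no later extension of the list of six, and of no proof of these surface transitions.

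Here we show, without approximation, that no finite list is complete (Theorem~\ref{t2}). We also prove both first order surface transitions, find when they are accompanied by infinitely many others (Theorem~\ref{t1}), and prove reentrance (Theorem~\ref{t3}). The additional phases are films of one bulk phase lying between the surface and the other bulk phase.

Such films are familiar from the theory of layering \cite{psw} and of surface--induced disorder \cite{lip}, and they appear in approximate studies of BC films with a layer--dependent crystal field \cite{bah}. The closest rigorous work concerns the Ising model at a wall \cite{fp,bas}, solid--on--solid interfaces \cite{dima,cema,adm1,lac} and general stratified phases \cite{hoza}. Several ideas below come from this literature. Layering at bulk coexistence results from a competition between one--site and two--site columns reaching the wall. This was proved for the solid--on--solid model in \cite{adm1,lac}, and derived formally for the first eight lines of the Ising model in \cite{adm2}. Summing column excitations by a transfer matrix goes back to \cite{duye}, and reflection positivity was used for interface rigidity in \cite{shvi}. In the BC model no symmetry relates the film to the bulk. The stability of the first film layer and the pinning of the interface then vary differently with temperature, and this produces the new topologies.

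Section II fixes the model and recalls its ground state. Section III shows that the film thickness minimizes a truncated free energy, and computes that free energy. Section IV contains the three theorems, and Section V discusses their scope.

\section{The model and its ground state}

The sites form layers $j=1,2,\dots$, each a copy of $\mathbb Z^2$. The spins take the values $0,\pm1$, with reduced hamiltonian
\begin{equation}
\beta H=-\sum_{\langle ii'\rangle}J_{ii'}s_is_{i'}+\sum_i\Delta_is_i^2 .
\label{ham}
\end{equation}
The couplings are $\Js,\Ds$ on the bonds and sites of layer 1, and $J,\Delta$ elsewhere. As in \cite{bp95}, $R=J/\Js$, $D=\Delta/\Ds$ and $T=1/J$. We put
\[
x=e^{-J},\quad y=e^{-\Js},\quad \mu=\Delta-3J,\quad \alpha=2(J-\Js),\quad \Jm=\min(J,\Js).
\]
Throughout, $J$ is large and $o(1)$ refers to $J\to\infty$. Estimates are uniform for $(R,D)$ in a compact subset of $(0,\infty)^2$, and $c,C$ are positive constants.

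We use the state with $+$ boundary conditions, and write $m_j=\langle s\rangle$ and $q_j=\langle s^2\rangle$ in layer $j$. It is the limit as $N\to\infty$ of the $+$ states of the slabs $1\le j\le N$, with layer $N+1$ frozen at $+1$. These states are extremal, hence ergodic under horizontal translations.

Phase diagrams are drawn in the half--plane of the variables $\Delta/J$ and $T\ge0$. Let $\mathcal O$ be the interior of the set where $m_1>0$ and the bulk magnetization vanishes. Let $\mathcal S$ be the set where some $m_j$ or $q_j$ is discontinuous. The least one can ask of two diagrams with the same topology is that a homeomorphism of the closed half--plane carry the sets $\mathcal O$ and $\mathcal S$ of one onto those of the other. We take this as the definition.

Two known facts will be used repeatedly.
\begin{description}
\item[(G)] Griffiths inequalities \cite{gin}. With $+$ or $0$ boundary conditions, expectations of products of spins increase with each $J_{ii'}$ and decrease with each $\Delta_i$. In a box, their values in the $+$ state lie between those given by $0$ and by $+$ boundary conditions on the box.
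\item[(B)] Bulk diagram \cite{zah,brsl,fv}. For large $J$ there is a continuous function $\Dc(J)=3J+o(1)$ with the following properties. For $\Delta>\Dc$ the bulk Gibbs state is unique, with $m=0$ and $q<1/4$. For $\Delta<\Dc$ every translation invariant Gibbs state has $q>3/4$, and the $+$ state has $m>0$.
\end{description}

The two sides of the bulk line can be treated together. We define a bulk value $b$, a film value $f$ and three further quantities by
\[
\begin{array}{c|ccccc}
 & b & f & \theta & \nu & \phi(s,s')\\ \hline
\Delta>\Dc & 0 & 1 & 2\Js-\Ds & \mu & s'(s'-s)\\
\Delta<\Dc & 1 & 0 & \Ds-2\Js-J & -\mu & s(s-s')
\end{array}
\]
For a configuration $\sigma$ of one layer, let $E(\sigma)=\frac12\sum(s_i-s_{i'})^2$, summed over the bonds of the layer, and let $a(\sigma)$ be the number of sites with $s^2\ne f$. Up to a constant,
\begin{equation}
\beta H=\Js E(\sigma_1)+\theta a(\sigma_1)+\sum_{j\ge2}\big[JE(\sigma_j)+\mu|\sigma_j|^2\big]+J\sum_{\rm vertical}\phi(s,s'),
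\label{ham2}
\end{equation}
where $s'$ lies in the layer following that of $s$. Note that $\phi\ge0$.

The \emph{flat film of thickness} $n$ has spins $f$ in the layers $j\le n$ and $b$ beyond. All terms $E$ and $\phi$ vanish on it. For $n\ge1$ its energy per column, relative to $n=0$, is $-\theta+(n-1)\nu$. The sign of $\theta$ at $\mu=0$ gives the three cases of \cite{bp95}:
\begin{description}
\item{a)} for $D<3R/(2+R)$, a vacant surface layer appears above the ordered bulk, at $\Delta/J=D(2+R)/R$;
\item{b)} for $3R/(2+R)<D<3R/2$, there is no film;
\item{c)} for $D>3R/2$, an ordered surface layer survives above the disordered bulk, up to $\Delta/J=2D/R$.
\end{description}
In cases a) and c), all thicknesses $n\ge1$ are degenerate at $\mu=0$. The rest of the paper determines how temperature lifts this degeneracy.

\section{Film free energies for semi--infinite systems}

\subsection*{Profiles}

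Put $\varepsilon=2e^{-\Jm/2}$. In the first lemma a state is the $+$ state of a slab or of the half--space, and the crystal field may depend arbitrarily on the layer.

\begin{lemma}\label{l1}
Each state has a \emph{profile} $g_j\in\{0,1\}$ with the following properties. Call a site of layer $j$ a \emph{defect} if its spin differs from $g_j$.

(i) Sample two states independently. The probability that a given site is joined to distance $r\ge0$ by a path of sites, each a defect in at least one sample, is at most $(C\varepsilon)^{r+1}$. In particular $m_j$ and $q_j$ equal $g_j+O(\varepsilon)$.

(ii) Suppose two states have the same couplings and profile within distance $r$ of a site. Then their expectations of a function of that spin and its neighbours differ by $O(2^{-r})$.
\end{lemma}

\begin{proof}
Take a slab that is horizontally periodic, with even side $L$, in a uniform magnetic field. Regard each column as one vector spin. Gaussian domination \cite{fss} holds for any distribution of this spin. It states that
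\[
\Big\langle\exp\sum_eJ_eh_e\nabla_es\Big\rangle\le\exp\Big(\frac12\sum_eJ_eh_e^2\Big)
\]
for all real $h_e$, where $e$ runs over the horizontal bonds. Call $e$ broken if $\nabla_es\neq0$. Take $h_e=\pm1$ on a set $X$ of bonds and $0$ elsewhere, apply Markov's inequality, and sum over the signs. This gives
\begin{equation}
\Pr(\text{all bonds of $X$ are broken})\le\varepsilon^{|X|}.
\label{peierls}
\end{equation}
By the FKG inequality and convexity of the pressure, the slab has a unique Gibbs state for all but countably many magnetic fields \cite{leml}. Let $L\to\infty$, then let the field decrease to $0$ along such values, and then let $N\to\infty$ if needed. This proves (\ref{peierls}) for our states.

A contour is a connected component of the duals of the broken bonds of one layer. By (\ref{peierls}), all contours are finite and each site is enclosed by finitely many. The sites of layer $j$ enclosed by none have a common spin $g_j$. It is nonrandom by ergodicity, and is not $-1$ because $m_j\ge0$.

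A path as in (i) gives a chain of distinct contours, taken from the two samples, whose successive interiors meet or are adjacent. Their total length is at least $r+1$. At most $C^u$ contours of length $u$ enclose a given site, and each leaves at most $7u^2$ choices for a site enclosed by the next. Summing (\ref{peierls}) over the chains proves (i).

For (ii) we use disagreement percolation \cite{vdb}. If the clusters of disagreement that meet the support of the function stay within distance $r-2$, exchange the two samples on them. This preserves the product measure. Every disagreement is a defect in one of the samples, so (i) bounds the probability of the remaining event.
\end{proof}

By (B) and (G), for $\Delta\ne\Dc$ there is a finite box in which $\langle s^2\rangle$ at the centre is below $1/4$ with $+$ boundary conditions (if $b=0$), or above $3/4$ with $0$ boundary conditions (if $b=1$). Hence
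\begin{equation}
g_j=b\quad\text{at distance more than $r_0$ from all layers with non--bulk couplings},
\label{far}
\end{equation}
the frozen layer included. The distance $r_0$ is locally bounded off the bulk line.

Let $Z_N$ be the partition function of the horizontally periodic slab, and $Z_N(\mathcal E)$ its restriction to an event $\mathcal E$. Inequalities between partition functions are understood up to factors $e^{o(L^2)}$ as $L\to\infty$. We need three elementary observations.

First, suppose $\mathcal E$ bounds the densities of some local events, and the bounds hold strictly in the slab state. Then $Z_N(\mathcal E)\ge Z_N$ in the sense just described. This follows from ergodicity, since lateral boundary conditions change the energy by $O(L)$.

Second, let $\Delta=O(J)$. Resetting at most $\eta L^2$ spins, in a bounded number of layers, costs at most $O(\eta J+\eta\ln\eta^{-1})$ in $L^{-2}\ln Z$. The two terms bound the energy change and the number of preimages.

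Third, introduce the symmetric transfer matrix
\[
\TT(\sigma,\sigma')=\exp\big[-\tfrac J2|\sigma-\sigma'|^2-\tfrac12V(\sigma)-\tfrac12V(\sigma')\big],\qquad V=JE+\mu|\sigma|^2 .
\]
The bulk pressure is $p=\lim L^{-2}\ln\|\TT\|$, and $\Psi_N=\lim L^{-2}\ln Z_N-Np$ is bounded in $N$. Therefore, for fixed $d\ge0$,
\begin{equation}
\Psi_N-\Psi_{N-d}\le u\ \text{ for all large $N$}\quad\Longrightarrow\quad u\ge0 .
\label{shift}
\end{equation}

At fixed $R,D$, let $\Gamma_j(J)$ be the supremum of the $\Delta$ for which $g_j=1$ in the half--space. By (G), $g_j=1$ for $\Delta<\Gamma_j$ and $g_j=0$ for $\Delta>\Gamma_j$. Also $\Gamma_j$ is nondecreasing in $J$.

\begin{lemma}\label{l2}
(i) For $\Delta\ne\Dc$ the profile is a flat film of finite thickness $n$. On each side of the bulk line, $n$ is nonincreasing in $|\Delta-\Dc|$.

(ii) For fixed $\eta>0$ and large $J$, $\theta\ge\eta$ implies $n\ge1$.

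(iii) Each $\Gamma_j$ is continuous. Off the bulk line, $\mathcal S$ is the union of their graphs. For $\Delta>\Dc$, $m_1>0$ if and only if $n\ge1$.
\end{lemma}

\begin{proof}
(i) If $|\mu|>10J$, the one--site conditional probabilities give $g_j=b$ for all $j\ge2$. Otherwise, by (\ref{far}), it suffices to exclude $g_i=g_{i+d}$ with a different value in between.

If this pattern occurs, it also occurs in all thick slabs. Two adjacent layers in $[i,i+d]$ then have different profile values. Restrict these layers, and the layers $i$ and $i+d$, to defect density at most $C\varepsilon$. Make the layers $i$ and $i+d$ flat, at cost $o(1)$.

Between the two adjacent layers, the restricted transfer matrix has entries at most $e^{-(1/2-o(1))JL^2}\max(1,e^{-\mu L^2})$. Since $\|\TT\|\ge\max(1,e^{-\mu L^2})$, its norm is at most $3^{L^2}e^{-(1/2-o(1))JL^2}\|\TT\|$. Deleting the part between the two flat layers gives $Z_N\le e^{-JL^2/4}\|\TT\|^dZ_{N-d}$, which contradicts (\ref{shift}). Monotonicity follows from (G).

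(ii) Suppose $g_1=b$. Restrict layers 1 and 2 to defect density at most $C\varepsilon$, and replace layer 1 by the flat layer $f$. This map has $e^{o(1)L^2}$ preimages. In (\ref{ham2}), the term $E$ does not increase and the term $\theta a$ drops by $(1-o(1))\theta L^2$. The terms $\phi$ can increase only next to spins $-1$ of layer 2, in total by $O(J\varepsilon)L^2$. So this typical event has exponentially small relative weight, a contradiction.

(iii) Suppose $\Gamma_j$ jumps at $J_0$. Choose $[\Delta'',\Delta']$ inside the jump and away from $\Dc(J_0)$. Then $g_j=0$ at $(J'',\Delta'')$ and $g_j=1$ at $(J',\Delta')$, for $J''<J_0<J'$ arbitrarily close.

Let $P_N(J,u)$ be the slab pressure per column at $\Delta=\Delta'$, with the crystal field of layer $j$ lowered by $u$. Here $0\le u\le u_1=(\Delta'-\Delta'')\min(1,1/D)$. By (G), for large $N$, $\partial_uP_N=q_j$ exceeds $3/4$ at $J'$ and is below $1/4$ at $J''$. So the mixed difference of $P_N$ over the rectangle is at least $u_1/2$.

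On the other hand, $\partial_JP_N$ is a sum of bond expectations over one column. By (\ref{far}) and Lemma~\ref{l1}(ii), its values at $u=0$ and $u=u_1$ differ by an amount bounded uniformly in $N$, $J'$ and $J''$. Thus $u_1/2\le C(J'-J'')$, a contradiction.

On the graph of $\Gamma_j$, $q_j$ jumps. Off the graphs and the bulk line, the profile is locally constant, by (\ref{far}). Any limit of states at nearby points is then a Gibbs state satisfying Lemma~\ref{l1}(i) with the same profile. The exchange argument identifies it with the $+$ state, which gives continuity. If $g\equiv0$, the same argument applied to the state and its spin reversed copy gives $m_j=0$.
\end{proof}

\subsection*{Selection of the thickness}

Now let $|\mu|\le1$ and $\theta\ge-1$. Call a thickness $n$ \emph{admissible} if $n\ge1$ or $\theta\le1$. By Lemma~\ref{l2}(ii), the true thickness is admissible.

A \emph{polymer} is a connected component of the defects relative to the flat film $n$, together with its spins. Its weight $z(\gamma)$ is its Boltzmann factor relative to the flat film. A set of $u$ defects in one layer has $E\ge2\sqrt u$. So (\ref{ham2}) gives, for admissible $n$ and $|\gamma|<L$,
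\begin{equation}
z(\gamma)\le\exp\big(|\gamma|-2\Jm\sqrt{|\gamma|}\,\big).
\label{weight}
\end{equation}

Call $\gamma$ \emph{small} if $|\gamma|\le\ell$, and \emph{large} otherwise. Small polymers satisfy $z(\gamma)\le(e^{1-2\Jm/\sqrt\ell})^{|\gamma|}$. For large $J$ they therefore have a convergent cluster expansion in every domain \cite{kopr}. The clusters through a given site contribute $o(1)$ in absolute value, and those of total size greater than $\ell$ contribute $O(e^{-2\Jm\sqrt\ell})$.

Fix an order $M\ge5$. Choose $\ell>M$ so large that this last bound is $o(x^{M+1})$. We also require that, in a state, a site belong to a large polymer with probability $o(x^{M+1})$, which is possible by Lemma~\ref{l1}(i). Constants, and the threshold on $J$, may now depend on $M$.

Put $n_0=12\ell$. For admissible $n\le n_0$, let $\Xi_n$ be the partition function with small polymers only, layer $15\ell$ being frozen at $b$. Define $F_n$ as the flat energy per column minus the sum, per column, of the clusters of total size at most $\ell$. Thus
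\[
-L^{-2}\ln\Xi_n=F_n+O(x^M).
\]
In the same way define the truncated pressures $p_0,p_1$ of the uniform backgrounds $0$ and $1$, and put $\delta=p_b-p_f$. A retained cluster spans at most $\ell$ layers, so
\begin{equation}
F_{n+1}-F_n=\delta\qquad(\ell<n<n_0).
\label{linear}
\end{equation}

\begin{proposition}\label{p1}
Let $n$ be the true thickness and $\bar n=\min(n,n_0)$. Then
\[
F_{\bar n}\le F_{n'}+O(x^M)\quad\text{for all admissible }n'\le n_0,
\]
and $\delta\ge-O(x^M)$.
\end{proposition}

\begin{proof}
Put $\eta=x^{M+1}$. Resetting $\eta L^2$ spins then costs $O(x^M)$.

\emph{Cutting at a layer.} Consider a window $|j-t|\le2\ell$ that avoids layer 1 and in which the profile has a constant value $g$. Let $\mathcal E$ be an event with two properties. It is unaffected by adding or removing small polymers contained in the window, and it implies that at most $\eta L^2$ sites of the window lie in large polymers.

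Condition on all polymers except the small ones contained in the window. The latter then form a polymer gas. The logarithm of the probability that none of them meets layer $t$ is minus the sum of the clusters meeting that layer. A cluster of size at most $\ell$ that meets layer $t$ cannot touch a small polymer that leaves the window. Those excluded by the large polymers contribute $O(\eta L^2)$. Hence
\begin{equation}
Z_N(\mathcal E,\ \text{no small polymer meets layer }t)=Z_N(\mathcal E)\,e^{-L^2[\kappa_g+O(x^M)]}.
\label{cut}
\end{equation}
Here $\kappa_g$ is the sum per column of the clusters of size at most $\ell$ that meet a given layer in the background $g$. Several disjoint windows can be treated at once.

\emph{Upper bound.} Let $d=n-\bar n$ and $t=15\ell+d$. Take $N$ so large that the slab has the half--space profile up to layer $t+4\ell$.

If $d=0$, we cut at $t$, and let $\mathcal U$ be the set of layers up to $t+2\ell$. If $d>0$, we cut at $3\ell$, $n-3\ell$ and $t$, and let $\mathcal U$ consist of the layers $j\le5\ell$ and $|j-n|\le5\ell$. Let $\mathcal E$ say that at most $\eta L^2$ sites of $\mathcal U$ lie in large polymers. This event is typical.

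Apply (\ref{cut}), then reset the remaining defects in the cut layers. The weight now factorizes into the pieces between cuts. The piece beyond layer $t$ is bounded by $Y$, its partition function with at most $\eta L^2$ sites of large polymers in the first $2\ell$ layers. In the pieces containing the surface or the interface, erase the large polymers, at cost $O(x^M)$.

If $d>0$, there is also a middle piece, which is at most
\[
\langle f|\TT^{6\ell+d}|f\rangle\le\|\TT\|^d\langle f|\TT^{6\ell}|f\rangle .
\]
In the slab on the right, a polymer meets at least $|\gamma|/6\ell$ columns and pays at least $J$ in each. So (\ref{weight}) gains a factor $e^{-J|\gamma|/6\ell}$. For $|\gamma|\ge L$ the bound $e^{|\gamma|-J|\gamma|/6\ell}$ still holds. Therefore the large polymers of this slab contribute a factor at most $\exp\sum z(\gamma)=e^{O(x^M)L^2}$.

By the cluster expansion, the product of the three restricted pieces and $e^{2\kappa_fL^2}$ equals $\Xi_{n_0}e^{O(x^M)L^2}$. In both cases, then,
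\begin{equation}
L^{-2}\ln Z_N\le-F_{\bar n}+dp+\kappa_b+L^{-2}\ln Y+O(x^M).
\label{upper}
\end{equation}

\emph{Lower bound.} In the slab of $N-d$ layers, define polymers relative to the flat film $n'$. Let $\mathcal E$ say that no large polymer meets the layers $j\le15\ell$, and that at most $\eta L^2$ sites of the next $2\ell$ layers lie in large polymers. For the cut at $15\ell$, the left side of (\ref{cut}) is $\Xi_{n'}Y$. Thus
\begin{equation}
L^{-2}\ln Z_{N-d}\ge-F_{n'}+\kappa_b+L^{-2}\ln Y-O(x^M).
\label{lower}
\end{equation}
Subtracting gives $\Psi_N-\Psi_{N-d}\le F_{n'}-F_{\bar n}+O(x^M)$. Now (\ref{shift}) proves the first claim.

Repeat the lower bound with $n'=\bar n$ and one layer fewer before the cut. This gives $\Psi_N-\Psi_{N-d-1}\le p_b-p+O(x^M)$, so $p\le p_b+O(x^M)$. Restricting the bulk partition function to small polymers gives $p\ge p_f-O(x^M)$. The second claim follows.
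\end{proof}

We record three consequences. First, $p_0-p_1=\mu+2x^3e^{-\mu}-x^3e^{\mu}+O(x^5)$, and its $\mu$--derivative is $1+O(x^3)$. The bound on $\delta$ holds on both sides of $\Dc$, so
\begin{equation}
\Dc=3J-x^3+O(x^5),\qquad \delta=(1+O(x^3))|\Delta-\Dc|+O(x^M).
\label{dc}
\end{equation}

Second, for $|\theta|\le1$ and $n\ge1$ we have $F_n-F_0=-\theta+(n-1)\delta+o(1)$. So the thickness is $0$ at $\theta=-\eta$, for fixed $0<\eta\le1$. By (G), lowering $\theta$ or raising $\nu$ cannot increase the thickness. With Lemma~\ref{l2}(ii), this gives for all $\Delta\ne\Dc$ and large $J$
\begin{equation}
n=0\ \text{ if }\theta\le-\eta,\qquad n\ge1\ \text{ if }\theta\ge\eta .
\label{first}
\end{equation}

Third, let $b=0$ and $|\theta|\le1$. We list the clusters of degree at most three in $x,y$, omitting the factors that depend on $\theta$ and $\mu$.
\begin{itemize}
\item For $n=0$, layer 1 contributes $2y^2+4y^3$ and every other layer $2x^3$.
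\item For $n\ge1$, layer $n$ contributes $x^2+2x^3$, or $y^2+2y^3$ if $n=1$. Earlier layers contribute $x^3$, except layer 1, which gives $xy^2$. Layer $n+1$ contributes $x^2+2x^3$ and later layers $2x^3$.
\end{itemize}
With $X=\max(x,y)$, and up to errors $O(X^4+(|\theta|+|\mu|)X^2)$, it follows that
\begin{equation}
\begin{aligned}
F_1-F_0&=-\theta+(y^2-x^2)+2y^3,\\
F_n-F_0&=-\theta+(n-1)\delta+2(y^2-x^2)+4y^3-xy^2-x^3\qquad(n\ge2).
\end{aligned}
\label{low}
\end{equation}
For $R=1$ the first line agrees with the series of \cite{bp93b}.

\subsection*{Dependence on the thickness}

Films of thickness $n$ and $n+1$ are distinguished only by clusters whose size grows with $n$. We sum them with the following lemma.

\begin{lemma}\label{l3}
Let $W$ be a positive diagonal matrix of fixed size, and $W_*=\max_{i\ge3}W_i$. Suppose that $W_1/W_0$, $W_2/W_1$ and $W_*/W_2$ tend to $0$. Let $K$ be a bounded matrix and $\xi$ a bounded vector, with
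\[
(K_{ii'})_{0\le i,i'\le2}\to\begin{pmatrix}1&1&1\\0&1&2\\0&0&1\end{pmatrix}.
\]
Then, for fixed $n\ge1$,
\begin{equation}
(WK)^{n-1}W\xi=\sum_{i=0}^2\gamma_i\Lambda_i^nr_i+\zeta_n .
\label{spec}
\end{equation}
Here $WKr_i=\Lambda_ir_i$, $\Lambda_i/W_i\to1$ and $\gamma_i-\xi_i\to0$. The remainder satisfies $\zeta_{n+1}=WK\zeta_n$ and $\zeta_n=O(W_*^n)$. Moreover,
\[
r_0\to(1,0,0,0,\dots),\quad r_1\to(-1,1,0,0,\dots),\quad r_2\to(1,-2,1,0,\dots).
\]
\end{lemma}

\begin{proof}
Use primes for the deletion of the index $0$. Let $\pi$ and $\varrho$ be the remaining parts of row $0$ and column $0$ of $K$.

The matrix $WK/W_0$ differs by $o(1)$ from the matrix with first row $(1,\pi)$ and all other rows zero. So $WK$ has a simple eigenvalue $\Lambda_0\sim W_0$, with left eigenvector $(1,l)$, $l=\pi+o(1)$. The eigenvalue equation gives the right eigenvector $r_0=(1,\,W'(\varrho+o(1))/W_0)$.

The vectors $(-l\cdot\psi,\psi)$ form the complementary invariant subspace, on which $WK$ acts as $\psi\mapsto W'(K'-\varrho l)\psi$. Write $W\xi=\gamma_0\Lambda_0r_0+(-l\cdot\psi,\psi)$. Pairing with $(1,l)$ gives $\gamma_0=\xi_0+o(1)$, and then $\psi=W'(\xi'-\xi_0\varrho+o(1))$.

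Since $\varrho_1,\varrho_2\to0$, the reduced problem has the same form, and its entries with indices $1,2$ are changed only by $o(1)$. Repeat the step twice. What remains evolves under a matrix of norm $O(W_*)$. Lifting the eigenvectors by $\psi\mapsto(-l\cdot\psi,\psi)$ gives the stated limits.
\end{proof}

The $F_n$ are finite sums, defined for either row of the table in Section II whatever the sign of $\Delta-\Dc$. The next result concerns these sums.

\begin{proposition}\label{p2}
Let $|\mu|\le1$, $\theta\ge-1$, $1\le n\le n_0$ and $\omega=e^{\alpha-\theta-\nu}$. Then
\begin{equation}
F_n=F_\infty+n\delta-(x^2e^\nu)^n\big[\omega-1+o(1+\omega)\big]+O(x^M).
\label{gen}
\end{equation}
If also $b=0$, $0\le\alpha\to0$ and $|\theta|+|\mu|=o(\alpha+x^2)$, then
\begin{equation}
F_n=F_\infty+n\delta-B\lambda^n+x^{3n}\big[\alpha+o(\alpha+x^2)\big]+O(x^M),
\label{fine}
\end{equation}
with $\lambda=x^2(1+o(1))$ and $B=\alpha-x^2+o(\alpha+x^2)$. The quantities $F_\infty$, $B$ and $\lambda$ do not depend on $n$.
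\end{proposition}

\begin{proof}
\emph{Reduction to a finite matrix.} Take the torus of fixed side $L=2\ell$, with $n$ film layers, then $2\ell$ bulk layers, then a frozen layer. Let $\widetilde Z_n$ be the partition function, relative to the flat film, with at most $\ell$ defects in each layer.

This ensemble and the small polymer ensemble both contain all configurations with at most $\ell$ defects in total. By the estimate behind (\ref{weight}), their other configurations have total weight $O(x^M)$. Clusters of size at most $\ell$ do not wind around the torus. Hence $F_n$ equals $-L^{-2}\ln\widetilde Z_n+O(x^M)$ plus an affine function of $n$.

For configurations of film layers, put
\[
W(\sigma)=x^{E(\sigma)}e^{\nu a(\sigma)},\qquad W_{\rm s}(\sigma)=y^{E(\sigma)}e^{-\theta a(\sigma)},\qquad K(\sigma,\sigma')=x^{\sum\phi(s,s')},
\]
and $w=W_{\rm s}/W$. Let $\xi(\sigma)$ be the relative partition function of the bulk layers when the last film layer is $\sigma$. Then
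\[
\widetilde Z_n=w\cdot(WK)^{n-1}W\xi .
\]

Group the configurations into orbits of the lattice symmetries, including spin reversal if $f=0$. Sum the components of column vectors over each orbit. Since $w$, $W$ and $K$ are invariant, the formula keeps its form, with $K$ summed over the orbit of its first argument.

Orbit $0$ is the flat layer. Orbit $1$ is a single defect differing from $f$ by one unit, with $E=2$. Orbit $2$ is a pair of adjacent equal defects of this kind, with $E=3$. All other orbits have $E\ge4$.

If $f=1$ and some spin is $-1$, then $E\ge6$. Indeed, with at most two defects one finds $E\ge8$. With three or more, the boundaries of the sets $\{s\le0\}$ and $\{s=-1\}$ contribute at least $4$ and $2$.

Within the first three orbits, $K(\sigma,\sigma')$ tends to $1$ if every defect of $\sigma$ is an identical defect of $\sigma'$, and to $0$ otherwise. This gives the block of Lemma~\ref{l3}. The vector $\xi$ is dominated by the flat bulk layers, so $(\xi_0,\xi_1,\xi_2)\to(1,L^2,2L^2)$. Thus (\ref{spec}) holds, with $\Lambda_1\sim x^2e^\nu$, $\Lambda_2\sim x^3e^{2\nu}$ and $W_*=O(x^4)$. The equations for $r_i$ and $\zeta_n$ also give
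\begin{equation}
r_i(\sigma)=O\big(W(\sigma)/\Lambda_i\big),\qquad \zeta_n(\sigma)=O\big(W(\sigma)x^{4n-4}\big).
\label{comp}
\end{equation}
In particular $w\cdot r_0\to1$. Write $\widetilde Z_n=\gamma_0(w\cdot r_0)\Lambda_0^n(1+\chi_n)$.

\emph{Proof of (\ref{gen}).} We have $w(0)=1$ and $w(1)=\omega$. For every orbit $\sigma\ge2$, $W_{\rm s}(\sigma)=o(W_{\rm s}(1))=o(\omega x^2)$. When $a(\sigma)\ge1$ this follows from $E\ge3$ and $\theta\ge-1$. When $a(\sigma)=0$ we have $f=1$, and it follows from $E\ge6$ and $\theta\le2\Js$.

By (\ref{comp}), $w\cdot r_1=\omega-1+o(1+\omega)$. In the terms with $r_2$ and $\zeta_n$, the orbits $0,1$ contribute $O((1+\omega)x^{3n})$ and the others $o(\omega x^{3n-1})$. Therefore
\[
\chi_n=L^2(x^2e^\nu)^n[\omega-1+o(1+\omega)]\to0 .
\]
For $n=n_0-1$ and $n=n_0$ this is $O(x^M)$. So (\ref{linear}) identifies the slope of the affine part of $F_n$ as $\delta+O(x^M)$, which proves (\ref{gen}).

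\emph{Proof of (\ref{fine}).} Let $w^0$ be row $0$ of $WK$. It equals $1$ on the configurations without spins $-1$. On these,
\[
w-w^0=\tfrac12\alpha E+o(\alpha+x^2).
\]
On the others $w-w^0=O(1)$, and we use (\ref{comp}) with $E\ge6$. Since $w^0\cdot r_i=\Lambda_ir_i(0)$ and $w^0\cdot\zeta_n=\zeta_{n+1}(0)$, we obtain
\begin{align*}
w\cdot r_1&=-x^2+\alpha+o(\alpha+x^2),\\
w\cdot r_2&=(-2+\tfrac32)\alpha+o(\alpha+x^2),\\
w\cdot\zeta_n&=O\big((\alpha+x^2)x^{4n}\big).
\end{align*}
Put $\lambda=\Lambda_1/\Lambda_0$ and $B=\gamma_1(w\cdot r_1)/[L^2\gamma_0(w\cdot r_0)]$. As $\gamma_2\to2L^2$,
\[
L^{-2}\chi_n=B\lambda^n-x^{3n}[\alpha+o(\alpha+x^2)].
\]
The error from linearizing $\ln(1+\chi_n)$ is $O((\alpha+x^2)^2x^{4n})$. This proves (\ref{fine}).
\end{proof}

\section{Phase diagram}

We begin with the lines that start from $T=0$. Define
\[
D_1=\min\Big(1,\frac{3R}{2+R}\Big),\quad D_2=\frac{3R}{2+R},\quad D_3=\frac{3R}2,\quad D_4=\max\Big(\frac{3R}2,\frac{3R}{4-2R}\Big),
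\]
with $D_4=\infty$ for $R\ge2$. The intervals $(D_1,D_2)$ and $(D_3,D_4)$ are nonempty exactly when $R>1$.

\begin{theorem}\label{t1}
Fix $R,D>0$. At sufficiently low temperature, and off the bulk line, the following hold.

(i) If $D_2<D<D_3$, there is no surface transition.

(ii) If $D_1<D<D_2$ or $D_3<D<D_4$, there is exactly one. It is first order and occurs at
\[
\Gamma_1=D(2+R)J/R+o(1)\quad\text{or}\quad \Gamma_1=2DJ/R+o(1),
\]
respectively. The bulk is ordered in the first case and disordered in the second.

(iii) If $D<D_1$ or $D>D_4$, the corresponding line $\Gamma_1$ is accompanied by infinitely many others. For each $n\ge1$ there is $T_n>0$ below which a first order line separates the thicknesses $n$ and $n+1$. It lies at
\[
\Gamma_{n+1}=\Dc\mp e^{-2nJ}(1+o(1)),
\]
with the upper sign for $D<D_1$ and the lower sign for $D>D_4$.
\end{theorem}

\begin{proof}
Equation (\ref{first}) proves (i) and locates $\Gamma_1$. In (ii) and (iii) it also shows that there is no film on the other side of the bulk line.

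On the side with a film, and for $|\mu|\le1$, we have $\theta\to\infty$ and
\[
\ln\omega=\begin{cases}(3-3/D)J+O(1),&b=1,\\ (2-4/R+3/D)J+O(1),&b=0.\end{cases}
\]
In case (ii), $\omega\to\infty$. Then (\ref{gen}) gives $F_n-F_1\ge cx^2$ for all $n\ge2$. By Proposition~\ref{p1} the thickness is $1$ next to the bulk line. By monotonicity it is at most $1$ everywhere.

In case (iii), $\omega\to0$. Given $n$, take $M>2n+4$. Then
\[
F_{j+1}-F_j=\delta-(x^2e^\nu)^j(1+o(1))+O(x^M).
\]
Fix $0<\eta<1$. At $\delta=(1+\eta)x^{2n}$ these differences exceed $cx^{2n}$ for all $j\ge n$, so the thickness is at most $n$. At $\delta=(1-\eta)x^{2n}$ they are below $-cx^{2n}$ for all $j\le n$, so it is at least $n+1$. Now use (\ref{dc}).
\end{proof}

Thus the single surface line drawn in cases a) and c) of \cite{bp95} is the complete low temperature picture in the range (ii), but not in the range (iii). The ratios quoted in the figure captions of that paper all belong to (iii).

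We turn to the main result. Let $\mathcal L$ be a component of $\mathcal O$. For two points of $\mathcal L\setminus\mathcal S$, take the least number of points of $\mathcal S$ on a path joining them within $\mathcal L$. Let $\operatorname{diam}\mathcal L$ be the supremum of this number over all pairs. Diagrams with the same topology have corresponding components of equal diameter.

\begin{theorem}\label{t2}
Let $k\ge1$. Every neighbourhood of $(R,D)=(1,3/2)$ contains a nonempty open set of ratios, with $R>1$ and $D>3R/2$, for which the following holds. Exactly one component $\mathcal L$ of $\mathcal O$ has a closure meeting $T=0$. It contains the phases of thickness $1,\dots,k$ and no others. Within $\mathcal L$, every transition is first order and changes the thickness by one. Moreover,
\[
k-1\le\operatorname{diam}\mathcal L<\infty .
\]
Consequently the phase diagram takes infinitely many topologies in every neighbourhood of $(1,3/2)$.
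\end{theorem}

The mechanism is as follows. On heating along the bulk line, the amplitude $B$ in (\ref{fine}) decreases, and the film thickens one layer at a time. By (\ref{low}), the whole film disappears when $\theta$ falls to about $2x^3$. With two ratios at our disposal, we can make this happen at any prescribed thickness.

\begin{proof}
Take $b=0$ and $M=3k+4$.

\emph{Step 1: scaled variables.} Put $\alpha=x^2\hat\alpha$, $\theta=x^3\hat\theta$, $\mu=x^3\hat\mu$, and
\[
G_n=F_n-F_{n+1}+\delta\qquad(1\le n<n_0).
\]
For bounded scaled variables with $\hat\alpha>0$, (\ref{fine}) gives
\begin{align}
G_n&=-B(1-\lambda)\lambda^n+x^{3n+2}(\hat\alpha+o(1))+O(x^M),\label{g1}\\
G_{n+1}&=\lambda G_n-x^{3n+4}(\hat\alpha+o(1))+O(x^M).\label{g2}
\end{align}

Apart from terms linear in $\theta$ and $\mu$, the $F_n$ and $\delta$ are polynomials in $x$, $y=xe^{\alpha/2}$, $e^{\pm\theta}$ and $e^{\pm\mu}$. They are therefore entire functions of $(x,\hat\alpha,\hat\theta,\hat\mu)$. Their first Taylor coefficients in $x$ are fixed by the expansion of $p_0-p_1$, by (\ref{low}) and by (\ref{g1}):
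\begin{equation}
\begin{aligned}
\delta&=x^3(\hat\mu+1+xh),\\
F_n-F_0&=(n-1)\delta+x^3(2-\hat\theta+xh)&&(1\le n\le n_0),\\
G_n&=x^{2n+2}(1-\hat\alpha+xh)&&(1\le n\le k).
\end{aligned}
\label{taylor}
\end{equation}
Each $h$ denotes some entire function, so these formulas may be differentiated.

\emph{Step 2: choice of the ratios.} Let $\bar J$ be large and $\bar x=e^{-\bar J}$. At $J=\bar J$ impose
\begin{equation}
\delta=0,\qquad F_k=F_0,\qquad G_k=-x^{3k+3/2}.
\label{tune}
\end{equation}
By (\ref{taylor}) and the implicit function theorem, there is a solution with $(\hat\alpha,\hat\theta,\hat\mu)=(1,2,-1)+o(1)$. It determines $\Js$, $\Ds$ and $\Delta$, and hence ratios $(R,D)$ that tend to $(1,3/2)$ as $\bar J\to\infty$.

Keep these ratios fixed, and put $\rho=2/R-3/D$. At every temperature,
\begin{equation}
\alpha=(1+o(1))\,\bar x^2J/\bar J,\qquad \theta=\rho J-\mu/D,\qquad \rho\bar J=\big(\tfrac43+o(1)\big)\bar x^3 .
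\label{path}
\end{equation}
In particular $R>1$ and $D>3R/2$.

At the point (\ref{tune}), equation (\ref{g1}) with $n=k$ gives $B\sim x^{k+3/2}$. The same equation then gives $G_n\sim x^{3n+2}$ for $n<k$.

\emph{Step 3: temperatures near $1/\bar J$.} Let $\tau=\bar x^{3k}$, and let $C_0$ be a constant to be fixed in Step 4. Follow the curve $\delta=0$ over the interval $\bar J-\tau\le J\le\bar J+C_0$.

On this curve $\hat\mu=-1+O(x)$ is analytic in $x$. By (\ref{path}), $\hat\alpha$ and $\hat\theta$ are bounded, and their $J$--derivatives lie between two positive constants. So $(F_k-F_0)/x^3$ and $G_k/x^{2k+2}$ decrease with $J$, at rates between two positive constants. Therefore, on the curve,
\begin{equation}
\begin{aligned}
G_k&\le-cx^{3k+3/2}&&\text{on the whole interval},\\
G_n&\ge cx^{3k-1}&&\text{for $n<k$ and }|J-\bar J|\le\tau,\\
F_k-F_0&\ge cx^{3k+3}&&\text{at }J=\bar J-\tau,\\
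F_k-F_0&\le-cx^{3k+3}&&\text{for }J\ge\bar J+\tau .
\end{aligned}
\label{signs}
\end{equation}
By (\ref{g2}) we also have $G_n\le O(x^M)$ for all $n>k$.

By (\ref{dc}), the curve lies within $O(x^M)$ of the true bulk line. So Proposition~\ref{p1} applies with these inequalities as $\Delta\downarrow\Dc$. It shows that the thickness there is at most $k$ on the whole interval. It is $0$ at $\bar J-\tau$, equal to $k$ at $\bar J+\tau$, and positive for $J\ge\bar J+\tau$. By monotonicity the upper bounds hold for all $\Delta>\Dc$.

For $|J-\bar J|\le\tau$, only the thicknesses $0$ and $k$ occur. Indeed, for $1\le n<k$ we have $F_n-F_0\ge cx^{3k-1}$ on the curve, and $F_n-F_0$ increases with $\Delta$ by (\ref{taylor}). Equation (\ref{taylor}) also shows that the thickness is $0$ once $\hat\mu$ exceeds a constant.

\emph{Step 4: lower temperatures.} Let $J\ge\bar J+C_0$ and $\Delta\downarrow\Dc$. If $\theta>1$, there is a film by (\ref{first}). Otherwise we use (\ref{low}). Here $y^2-x^2\le\alpha y^2=o(\rho J)$ and $x^3\le y^3\le2e^{-3C_0}\bar x^3$. For a large constant $C_0$ this gives $F_1-F_0\le-\rho J/2$, so again there is a film.

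Next, (\ref{path}) gives $|\theta|+|\mu|=o(\alpha)$ and $\alpha\ge\frac12e^{2C_0}x^2$. By (\ref{fine}), there is $\alpha_0>0$ such that $F_n-F_1\ge\alpha x^2/4$ for all $n\ge2$ whenever $\alpha\le\alpha_0$. For $\alpha\ge\alpha_0$, (\ref{gen}) gives $F_n-F_1\ge cx^2$. So the thickness is exactly $1$ next to the bulk line, and at most $1$ beyond it.

Let $J^\dagger$ be the largest $J$ with $\Gamma_1(J)\le\Dc(J)$. We have shown that $|J^\dagger-\bar J|\le\tau$. By Lemma~\ref{l2}(iii),
\[
\mathcal L=\{J>J^\dagger,\ \Dc<\Delta<\Gamma_1\}
\]
is a component of $\mathcal O$. Its closure meets $T=0$, and all other components lie in $T\ge1/J^\dagger$. Furthermore, $\mathcal S\cap\mathcal L$ is the part of the graphs of $\Gamma_2,\dots,\Gamma_k$ inside $\mathcal L$. It lies in the strip $\bar J+\tau\le J\le\bar J+C_0$.

\emph{Step 5: the graphs are disjoint in $\mathcal L$.} Suppose not. Then at some point the thickness jumps between $n\ge1$ and $n'$, with $n+2\le n'\le k$. By Proposition~\ref{p1} and continuity, $F_n$ and $F_{n'}$ are both within $O(x^M)$ of the minimum at that point.

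The scaled variables are bounded there, by Step 3, and $\hat\alpha\ge c$. Put $e_j=F_j-F_{j+1}=G_j-\delta$. From (\ref{g2}) and $\delta\ge-O(x^M)$,
\[
e_{j+1}\le\lambda e_j-cx^{3j+4}+O(x^M).
\]
Since $e_n\le O(x^M)$, we get $e_j\le-cx^{3j+1}$ for $n<j<n'$. Hence $F_{n'}-F_{n+1}\ge cx^{3k}$, a contradiction.

\emph{Step 6: the diameter.} The thicknesses $1$ and $k$ both occur in $\mathcal L$. A path between them must meet each of the $k-1$ disjoint graphs. So every thickness $1,\dots,k$ occurs, and $\operatorname{diam}\mathcal L\ge k-1$.

Each isotherm meets $\mathcal S\cap\mathcal L$ in at most $k-1$ points. By continuity of the $\Gamma_j$, each $J$ in the strip has a neighbourhood spanned by a segment of constant $\Delta$ in $\mathcal L\setminus\mathcal S$. Finitely many such segments cover the strip. Join them along isotherms, and continue the resulting path through the two parts of $\mathcal L$ outside the strip. This path meets $\mathcal S$ finitely often, and every point of $\mathcal L$ is joined to it along an isotherm. So $\operatorname{diam}\mathcal L<\infty$.

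The inequalities of Step 3 have strict margins on a compact range of $J$. Step 4 uses only (\ref{path}). Both therefore persist under small changes of $(R,D)$, which gives an open set.

Finally, a homeomorphism of the closed half--plane preserves the axis $T=0$. So $\operatorname{diam}\mathcal L$ is an invariant of the whole diagram, whatever happens at higher temperature. It takes arbitrarily large finite values, hence infinitely many values.
\end{proof}

Surface order can also appear on heating in case b), where the ground state has no film.

\begin{theorem}\label{t3}
Every neighbourhood of $(1,3/2)$ contains a nonempty open set of ratios, with $R<1$ and $D_2<D<D_3$, for which $\mathcal O$ has a component adjacent to the first order bulk line and confined between two positive temperatures. On heating along $\Delta/J=3$, the surface is successively disordered, ordered and disordered, while the bulk stays disordered.
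\end{theorem}

\begin{proof}
Take $M=5$ and $\bar J$ large, with $\bar x=e^{-\bar J}$. Define the ratios by $1/R=1+2\bar x/\bar J$ and $3/D-2/R=\bar x^3/\bar J$. With $u=J/\bar J$ and $b=0$,
\[
-\theta=u\bar x^3+\mu/D,\qquad 0\le x^2-y^2\le4u\bar xx^2 .
\]
The last bound is an asymptotic equality when $J-\bar J$ is bounded. By (\ref{dc}), the bulk is disordered at $\mu=0$. We apply (\ref{low}) and Proposition~\ref{p1} in three ranges.

At $J=\bar J$ and $\mu=0$, we have $F_1-F_0=(1-4+2+o(1))\bar x^3<0$. So there is a film for all $\Dc<\Delta\le3J$.

At $J=\bar J-2$ and $\Delta\downarrow\Dc$, every $n\ge1$ satisfies
\[
F_n-F_0\ge x^2\bar x\big(\tfrac43e^2-8-o(1)\big)>0 .
\]
So there is no film at any $\Delta>\Dc$.

Now let $J\ge\bar J+C_0$ and $\Delta\downarrow\Dc$. If $\theta<-1$, there is no film by (\ref{first}). Otherwise
\[
F_n-F_0\ge u\bar x^3\big(1-O(e^{-2C_0})\big)>0
\]
for a large constant $C_0$. Again there is no film at any $\Delta>\Dc$.

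These estimates persist for nearby ratios, and Lemma~\ref{l2}(iii) completes the proof.
\end{proof}

\section{Conclusions}

The phase diagram of the semi--infinite BC model takes infinitely many topologies. They accumulate at $(R,D)=(1,3/2)$ and already occur within a single one of the six classes of \cite{bp95}. We have also proved both first order surface transitions, and found the thresholds $D=1$ and $D=3R/(4-2R)$, for $R>1$, that separate one surface line from infinitely many. Reentrant surface order occurs for an open set of ratios. These results concern the hamiltonian (\ref{ham}) itself, with no closure approximation and no cutoff on the thickness.

The method is confined to low temperature, so it does not describe the continuous surface transitions or the critical endpoints. In Theorem~\ref{t1} the temperatures $T_n$ depend on $n$, and the borderline values of $D$ are not covered. In Theorem~\ref{t2} we have not shown that each of the $k$ phases occupies a connected region, which is why the diameter is used as the invariant. A complete enumeration of the topologies remains open.

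\end{document}
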